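\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{known}{Theorem}
\newtheorem*{gcdthm}{Theorem GCD}
\newtheorem*{gallem}{Gallagher's Lemma}
\newtheorem*{feige}{Feige's Inequality}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\calD}{\mathcal D}
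\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}

\title{The optimal error term in Gallagher's theorem\\ without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge2$, let $\psi$ be an arbitrary function and let $\bgamma\in\RR^n$. We show that for almost every $\balpha$ the number of $q\le Q$ with $\prod_i\|q\alpha_i-\gamma_i\|\le\psi(q)$ is asymptotic to its mean $\Psi(Q)$ whenever the mean is unbounded. The relative error is at most $\exp(-(\kappa_n-o(1))\sqrt{\log\Psi(Q)})$, where $\kappa_n=2\sqrt{n\log n-n+1}$, and this constant is best possible. This sharpens the divergence theorems of Hauke-Treuer and Ram\'irez and of Tan and Zhou. We also extend those theorems to arbitrary moving targets.
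\end{abstract}

\section{Introduction}

Given $n\ge2$, a function $\psi:\NN\to[0,\infty)$ and a shift $\bgamma\in\RR^n$, let $N(Q,\balpha)$ be the number of positive integers $q\le Q$ with
\begin{equation}\label{eq:main}
\|q\alpha_1-\gamma_1\|\cdots\|q\alpha_n-\gamma_n\|\le\psi(q),
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. The mean of $N(Q,\balpha)$ over $\balpha\in[0,1]^n$ is
\[
\Psi(Q)=\sum_{q\le Q}\mu_q,\qquad \mu_q=x_q\sum_{k=0}^{n-1}\frac{(\log(1/x_q))^k}{k!},\qquad x_q=\min\{1,2^n\psi(q)\},
\]
with $\mu_q=0$ if $\psi(q)=0$. If $\Psi$ is bounded, then \eqref{eq:main} has finitely many solutions for almost every $\balpha$. Gallagher~\cite[1962]{Gal} proved the converse for monotonic $\psi$ and $\bgamma=\mathbf0$, and Chow and Technau~\cite{CT} did so for monotonic $\psi$ and every $\bgamma$. The monotonicity assumption has now been removed. For $\bgamma=\mathbf0$ this was conjectured by Beresnevich, Haynes and Velani~\cite[2013]{BHV} and proved by Hauke-Treuer and Ram\'irez. Tan and Zhou then treated every fixed shift.

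\begin{known}[{\cite[2026]{HR}, \cite[2026]{TZ}}]
Let $n\ge2$, and let $\psi$ and $\bgamma$ be arbitrary. If $\Psi(Q)\to\infty$, then $N(Q,\balpha)\to\infty$ for almost every $\balpha$.
\end{known}

This leaves open how many solutions there are. For monotonic $\psi$ and $\bgamma=\mathbf0$ an asymptotic formula goes back to Wang and Yu~\cite[1981]{WY}; see also~\cite{CTcount}. The arguments of~\cite{HR,TZ} discard a positive proportion of each approximation set, so they do not lead to such a formula. Our main result gives one under the same hypotheses. Put
\[
\beta(x)=x\log x-x+1,\qquad \kappa_n=2\sqrt{\beta(n)},
\]
so that $\kappa_2=1.243\ldots$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\bgamma\in\RR^n$, and let $\psi:\NN\to[0,\infty)$ be any function with $\Psi(Q)\to\infty$. For every $\eps>0$ and almost every $\balpha$, as $Q\to\infty$,
\[
N(Q,\balpha)=\Psi(Q)+O\Bigl(\Psi(Q)\exp\bigl(-(\kappa_n-\eps)\sqrt{\log\Psi(Q)}\bigr)\Bigr).
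\]
\end{theorem}

For approximation by reduced fractions on the line, Aistleitner, Borda and Hauke~\cite[2023]{ABH} proved an asymptotic formula for arbitrary $\psi$, and Koukoulopoulos, Maynard and Yang~\cite[2025]{KMY} reduced its error to essentially the square root of the main term. One might expect the same here. In fact no power saving is possible, and even the constant $\kappa_n$ cannot be increased.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, and suppose that $\bgamma$ has a rational coordinate (for example, $\bgamma=\mathbf0$). There is a function $\psi$ with $\Psi(Q)\to\infty$ such that, for every $\eps>0$ and almost every $\balpha$,
\[
N(Q,\balpha)\le\Psi(Q)-\Psi(Q)\exp\bigl(-(\kappa_n+\eps)\sqrt{\log\Psi(Q)}\bigr)
\]
for infinitely many $Q$.
\end{theorem}

Part of the proof allows the shift to vary with $q$, as in the moving target problems of~\cite{HRmoving}.

\begin{theorem}\label{thm:moving}
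Let $n\ge2$, and replace $\bgamma$ in \eqref{eq:main} by an arbitrary sequence $\bgamma_q\in\RR^n$. If $\Psi(Q)\to\infty$, then
\[
\liminf_{Q\to\infty}\frac{N(Q,\balpha)}{\Psi(Q)}=1
\]
for almost every $\balpha$. In particular, Gallagher's dichotomy holds for every $\psi$ and every moving target. The ratio tends to $1$ in $L^1$, and for $n\ge3$ it tends to $1$ almost everywhere.
\end{theorem}

\begin{remark*}
For moving targets we do not determine the optimal error term, and for $n=2$ we do not know whether the ratio converges almost everywhere.
\end{remark*}

\subsection*{Organization of the paper}
Section~\ref{sec:strategy} explains where $\kappa_n$ comes from and how the proof relates to earlier work. Sections~\ref{sec:notation} and~\ref{sec:tools} contain the notation and the results we quote. Section~\ref{sec:prelim} proves the arithmetic lemmas, Section~\ref{sec:overlap} turns them into variance bounds, and Section~\ref{sec:final} deduces the three theorems.

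\section{The proof strategy}\label{sec:strategy}

Consider the model case in which $\bgamma=\mathbf0$, the function $\psi$ equals $e^{-T}$ on its support $S$, and $\Psi=e^X$. We want to remove very little from the approximation sets and be left with a count of small variance. Hauke-Treuer and Ram\'irez~\cite{HR} showed that the long arms of the hyperbolic regions make the second moment too large, and that bounds for GCD sums apply once the arms are cut off. If $T$ is small in terms of $X$, nothing needs to be cut. If $T$ is very large, a short cut suffices and costs little. The error term is decided in between, when $t=\log T$ has order $\sqrt X$.

In this range we keep the arms. Their ends carry a proportion about $T^{1-n}$ of the mass, and they behave like a one-dimensional problem with unreduced fractions. The obstruction is that one rational point may be a centre for many denominators in $S$. Points that are centres for much more than $e^X$ denominators contribute to the mean, but a typical $\balpha$ does not come near them. Lemma~\ref{lem:mult} bounds a small fractional moment of this multiplicity. It shows that such points carry a proportion at most about
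\[
\exp\Bigl(-\frac{\beta(n)}{\log n}\,t-\frac{\log n}{t}\,X\Bigr)\le\exp\bigl(-\kappa_n\sqrt X\bigr)
\]
of the mass. A version of the Duffin--Schaeffer construction~\cite{DS}, with a prescribed number of prime factors at each scale, attains this bound.

It remains to bound the variance after these centres are deleted. Pairs of denominators with a small common factor are handled by a sieve, in the spirit of~\cite{ABH}. For the other pairs we use a rational approximation to the shift and a Bohr set, following Allen, Hauke-Treuer and Ram\'irez~\cite{AHR}; such shift reductions go back to~\cite{Sch,CT}. These pairs are counted by Lemma~\ref{lem:pairs}, a variant of the estimates of Koukoulopoulos and Maynard~\cite{KM} and Green and Walker~\cite{GW}.

When $n=2$ and $T$ is very large, coincidences in both coordinates also matter. In~\cite{HR,TZ} they are excluded by a coprimality condition, which removes too much for us and is tied to a fixed shift. We instead delete the residue classes of numerators in which many coincidences occur, and we bound the remaining coincidences by counting paths of length two in a graph.

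\section{Notation}\label{sec:notation}

Logarithms are natural, $p$ is always a prime, and $\lambda$ is Lebesgue measure. The positive constants $c,C$ may change from line to line. Unless indicated otherwise, they and the implied constants depend only on $n$ and $\eps$. We put $\calL(x)=\exp\sqrt{\log x\log\log x}$. For a pair $q,r\in\NN$ we always write
\[
g=\gcd(q,r),\qquad q=gu,\qquad r=gv,\qquad \ell=guv.
\]

We may assume $\psi\le2^{-n}$, and we ignore all $q$ with $\psi(q)=0$. Let $T_q=\log(1/\psi(q))$ and
\[
G_q=\{\by\in[-\tfrac12,\tfrac12]^n:|y_1\cdots y_n|\le\psi(q)\},\qquad A_q=\{\balpha\in\TT^n:q\balpha-\bgamma_q\in G_q+\ZZ^n\}.
\]
Then $\lambda(A_q)=\lambda(G_q)=\mu_q\asymp\psi(q)T_q^{n-1}$. For a large integer $X$ let $\calQ_X=\{q:e^{X-1}<\Psi(q)\le e^X\}$. Since $\mu_q\ge\psi(q)$, we have
\begin{equation}\label{eq:block}
\sum_{q\in\calQ_X}\mu_q\le e^X,\qquad \#\{q\in\calQ_X:T_q\le T\}\le e^{X+T}.
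\end{equation}

A set $H\subseteq\RR^n$ is \emph{solid} if $\by\in H$ and $|y_i'|\le|y_i|$ for all $i$ imply $\by'\in H$.

A \emph{pruning} of a finite family $(F_q)_{q\in S}$ of real functions on a torus is a family of bounded measurable functions $F_q^*\le F_q$, not necessarily nonnegative. Its \emph{loss} and \emph{deviation} are, respectively,
\[
\sum_{q\in S}\int(F_q-F_q^*)\qquad\text{and}\qquad\max_{S'\subseteq S}\Bigl\|\sum_{q\in S'}\Bigl(F_q^*-\int F_q^*\Bigr)\Bigr\|_2 .
\]
Both are subadditive under disjoint unions of families and under termwise sums.

\section{Tools from the literature}\label{sec:tools}

The first bound below is a weak form of a result of Bondarenko and Seip~\cite[Section~7]{BS}. The second is due to Lewko and Radziwi\l\l~\cite[Theorem~2]{LR}. It is classical that both quadratic forms are positive semidefinite.

\begin{gcdthm}
If $S\subseteq\NN$, $|S|\le K$ and $K\ge16$, then for all real $c_q$,
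\[
\sum_{q,r\in S}\frac{c_qc_r}{\sqrt{uv}}\ll e^{C\sqrt{\log K}}\sum_{q\in S}c_q^2,\qquad
\sum_{q,r\in S}\frac{c_qc_r}{uv}\ll(\log\log K)^2\sum_{q\in S}c_q^2.
\]
\end{gcdthm}

\begin{gallem}[{\cite[Lemma~1]{Gal}, \cite[Lemma~5.1]{HR}}]
If $H$ and $H'$ are solid, then $\lambda(H\cap(H'+\bx))$ is a non-increasing function of each $|x_i|$.
\end{gallem}

\begin{feige}[{\cite{Fei}}]
If $Z$ is a finite sum of independent nonnegative random variables, each of mean at most $1$, then $Z<\EE Z+1$ with probability at least $1/13$.
\end{feige}

We also use Mertens' estimate $\sum_{p\le x}1/p=\log\log x+O(1)$.

\section{Preliminary lemmas}\label{sec:prelim}

\begin{lemma}\label{lem:gcd}
For real numbers $(c_q)_{q\in\calQ_X}$,
\begin{align}
\sum_{q,r}\frac{c_qc_r}{\sqrt{uv}}&\ll\sum_qc_q^2\exp\bigl((X+T_q)^{5/9}\bigr),\label{eq:G1}\\
\sum_{q,r}\frac{c_qc_r}{uv}&\ll\sum_qc_q^2\log^4(X+T_q).\label{eq:G2}
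\end{align}
\end{lemma}

\begin{proof}
Split $\calQ_X$ into the classes $2^j\le X+T_q<2^{j+1}$, $j\ge1$. By positive semidefiniteness and Cauchy--Schwarz, each form is $\ll\sum_jj^2\Sigma_j$, where $\Sigma_j$ is its restriction to the $j$th class. That class has at most $\exp(2^{j+1})$ elements by \eqref{eq:block}. Apply Theorem~GCD to each class.
\end{proof}

The next lemma is the source of the constant $\kappa_n$. For a finite set $S\subseteq\NN$, $q\in S$ and $a\in\ZZ$, put
\[
\mult_q(a)=\#\{r\in S:r\le q,\ q\mid ra\}.
\]
This counts the denominators $r\le q$ in $S$ over which $a/q$ can be written.

\begin{lemma}\label{lem:mult}
Let $T$ be large, $t=\log T$ and $\theta=(\log n)/t$. If $|S|\le e^{2T}$, then
\[
\sum_{q\in S}\frac1q\sum_{a\bmod q}\mult_q(a)^\theta\le W|S|,\qquad\text{where } W=t^C\,T^{\frac{n-1}{\log n}-1}.
\]
\end{lemma}

\begin{proof}
Put $s=1+\theta$ and $\tau=1/T$. We may assume $\theta\le1/10$. We claim that for finitely supported $c_q\ge0$,
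\begin{equation}\label{eq:hyper}
\sum_{\xi\in\QQ/\ZZ}\Bigl(\sum_{q:\,q\xi=0}c_q\Bigr)^s\le W\Bigl(\sum_q(qc_q^s)^{1-\tau}\Bigr)^{1/(1-\tau)}.
\end{equation}
Take $c_q=q^{-1/s}\one_S(q)$. The right side is $W|S|^{1/(1-\tau)}\ll W|S|$. Since $c_r\ge c_q$ for $r\le q$ in $S$, the left side is
\[
\sum_qc_q\sum_{a\bmod q}\Bigl(\sum_{r:\,q\mid ra}c_r\Bigr)^\theta\ge\sum_{q\in S}\frac1q\sum_{a\bmod q}\mult_q(a)^\theta .
\]
So the claim implies the lemma.

Inequality \eqref{eq:hyper} bounds the norm of the kernel $q^{-1/s}\one_{q\xi=0}$ from $\ell^{s(1-\tau)}$ to $\ell^s$. This kernel is a tensor product over the primes. As $s(1-\tau)\le s$, Minkowski's inequality shows that its norm is at most the product of the local norms. It therefore suffices to prove \eqref{eq:hyper} for sequences supported on the powers of one prime $p$, with constants $W_p\ge1$ such that $\prod_pW_p\le W$.

Fix $p$. Write $w_k=p^kc_{p^k}^s$ and $U_k=\sum_{j\ge k}c_{p^j}$, and normalize so that $\sum_kw_k=1$. The left side of \eqref{eq:hyper} is $\Sigma=\sum_{k\ge0}p^k(U_k^s-U_{k+1}^s)$. Since $\Omega:=\sum_kw_k^{1-\tau}\ge1$, it is enough to show that $\Sigma\le W_p\Omega$. By convexity, $(x+y)^s\le(1-b)^{-\theta}x^s+b^{-\theta}y^s$ for $0<b<1$. Hence, for any $b_k\in(0,1)$,
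\begin{equation}\label{eq:convex}
\Sigma\le\sum_k(1-b_k)^{-\theta}w_k+\frac1p\sum_k(b_k^{-\theta}-1)\,p^{k+1}U_{k+1}^s .
\end{equation}
Also $p^{k/s}U_k=\sum_{i\ge0}p^{-i/s}w_{k+i}^{1/s}$, so the triangle inequality in $\ell^s$ gives
\begin{equation}\label{eq:tail}
\sum_{k\ge j}p^kU_k^s\le\bigl(1+O(p^{-1/2})\bigr)\sum_{k\ge j}w_k\qquad(j\ge0).
\end{equation}
The choice $b_k=p^{-2}$ yields
\begin{equation}\label{eq:crude}
\Sigma\le1+O(p^{2\theta-1}).
\end{equation}
For $p\le T^5$ we have $p^{2\theta}\le n^{10}$, so we may take $W_p=1+O(1/p)$. These primes contribute at most $t^C$ to the product.

Now let $p>T^5$, and let $w_m=1-\eta$ be the largest of the $w_k$. If $\eta\ge p^{-1/2}$, then by \eqref{eq:crude},
\[
\Omega\ge w_m^{-\tau}\ge1+\tau\eta\ge1+p^{-7/10}\ge\Sigma.
\]
Otherwise $w_k<p^{-1/2}$ for $k\ne m$, so $\Omega\ge1+\eta(p^{\tau/2}-1)$. Choose $b_k=1-p^{-\tau}$ for $k<m$ and $b_k=p^{-2}$ for $k\ge m$. Put $\Delta_p=(1-p^{-\tau})^{-\theta}-1$, which is $O(1)$. Then \eqref{eq:convex} and \eqref{eq:tail} give
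\[
\Sigma\le1+\eta(p^{\tau\theta}-1)+O(\eta p^{-4/5})+\Delta_p/p+O(p^{-3/2}).
\]
Since $p^{\tau/2}-p^{\tau\theta}\ge\tau>p^{-1/5}$, the first three terms add up to at most $\Omega$. So we may take $W_p=1+\Delta_p/p+O(p^{-3/2})$.

For $p>e^T$ we have $\Delta_p\ll p^{-\tau}$, and $\sum_{p>e^T}p^{-1-\tau}\ll1$. For $p\le e^T$ we have $\Delta_p\le(2T/\log p)^\theta-1$. As $2^\theta=1+O(1/t)$, Mertens' estimate and partial summation give
\[
\sum_{p>T^5}\frac{\Delta_p}p\le\int_0^t(e^{\theta x}-1)\,dx+O(1)=\Bigl(\frac{n-1}{\log n}-1\Bigr)t+O(1).\qedhere
\]
\end{proof}

Next we count pairs whose ratio lies in a prescribed set. The gain for sparse sets is what allows irrational shifts.

\begin{lemma}\label{lem:pairs}
Let $S\subseteq\NN$ be finite and let $\calE$ be a set of coprime pairs in $[1,R]^2$. Then
\[
\#\{(q,r)\in S^2:(u,v)\in\calE\}\ll(\log3R)^C|S|^{6/5}R^{2/5}|\calE|^{1/5}.
\]
\end{lemma}

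\begin{proof}
For probability vectors $x,y,z$ on $\ZZ$ and $0<b\le2^{-1/5}$, we first show that
\begin{equation}\label{eq:tri}
\sum_{i,j}x_i^{3/5}y_j^{3/5}z_{i-j}^{1/5}\,b^{|i-j|}\le1+Cb^5 .
\end{equation}
Let $m$ maximize $x_my_m$, and put $\eta=\max\{1-x_my_m,\,1-z_0\}$. The terms with $i=j$ contribute at most $z_0^{1/5}(x_my_m)^{1/10}\sum_i\sqrt{x_iy_i}\le1-\eta/10$. For $k\ne0$ we have $z_k\le\eta$ and, by Cauchy--Schwarz,
\[
\sum_ix_i^{3/5}y_{i-k}^{3/5}\le y_{m-k}^{3/5}+\Bigl(\sum_{i\ne m}x_i^{6/5}\Bigr)^{1/2}\le2\eta^{3/5}.
\]
So the other terms contribute $O(b\eta^{4/5})$, which is at most $\eta/10+Cb^5$ by Young's inequality. This proves \eqref{eq:tri}.

Identify positive rationals with their vectors of valuations. Apply the homogeneous form of \eqref{eq:tri} to one prime after another, with $b=p^{-\sigma}$ and $\sigma>1/5$. We obtain
\[
\sum_{q,r\in S}\one_\calE(u,v)\,(uv)^{-\sigma}\le\zeta(5\sigma)^C|S|^{6/5}|\calE|^{1/5}.
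\]
Now take $5\sigma=1+1/\log3R$.
\end{proof}

Let $\calK$ be the set of vectors in $\ZZ^n$ with at least two nonzero coordinates. The following lemma will reduce the critical range to dimension one.

\begin{lemma}\label{lem:fourier}
For every $m\in\NN$ we have $\sum_{\bk\in\calK}|\widehat{\one_{G_q}}(m\bk)|^2\ll T_q^{2n}\psi(q)/m^2$.
\end{lemma}

\begin{proof}
Split $G_q$ according to the dyadic sizes of $|y_1|,\dots,|y_{n-1}|$, with all values below $\psi(q)$ in one class. This gives $O(T_q^{n-1})$ pieces. Each piece lies in a box $\prod_j[-\delta_j,\delta_j]$ with $\delta_j\le1/2$ and $\prod_j\delta_j\ll\psi(q)$, and meets every axis-parallel line in at most two intervals. By the triangle inequality, it suffices to prove the bound $O(m^{-2}\prod_j\delta_j)$ for the indicator $f$ of one piece.

Relabel the coordinates so that $\delta_n$ is the smallest side. Let $P$ be the average over translations by $m^{-1}\ZZ^n/\ZZ^n$, and let $E_i$ be integration in $y_i$. Every $\bk\in\calK$ has $k_i\ne0$ for some $i<n$, so
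\[
\sum_{\bk\in\calK}|\hat f(m\bk)|^2\le\sum_{i<n}\|(1-E_i)Pf\|_2^2.
\]
In one variable, $\|P\one_{[-\delta,\delta]}\|_2^2\ll\delta(\delta+1/m)$. If $\delta_i\le1/m$, then also $\delta_n\le1/m$, and the $i$th term is at most $\|Pf\|_2^2\ll m^{-2}\prod_j\delta_j$. Suppose that $\delta_i>1/m$. On each line in direction $i$, the average of $f$ over $m$ equally spaced points is within $O(1/m)$ of its integral. So the $i$th term is
\[
\ll m^{-2}\prod_{j\ne i}\delta_j(\delta_j+1/m)\ll m^{-2}\prod_j\delta_j,
\]
because $\delta_n+1/m\le2\delta_i$.
\end{proof}

\section{The overlap estimates}\label{sec:overlap}

The first estimate follows the method of~\cite[Proposition~6.1]{HR} and~\cite[Proposition~4.1]{TZ}. We need its main term with constant exactly $1$.

\begin{lemma}\label{lem:basic}
Let $n\ge1$ and let $H_q,H_r\subseteq[-\frac12,\frac12]^n$ be solid. Put $A_q'=\{\balpha\in\TT^n:q\balpha-\bgamma_q\in H_q+\ZZ^n\}$, and let $\phi_{q,I}$ be the integral of $\one_{H_q}$ over the coordinates outside $I$. Use the same notation for $r$. Then
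\[
\lambda(A_q'\cap A_r')\le\lambda(A_q')\lambda(A_r')+\sum_{0<|I|<n}\frac{\|\phi_{q,I}\|_2\|\phi_{r,I}\|_2}{(uv)^{|I|/2}}+\min\Bigl\{\frac{\lambda(H_q)}{u^n},\frac{\lambda(H_r)}{v^n}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $w(\bx)=\lambda(q^{-1}H_q\cap(r^{-1}H_r+\bx))$. The left side is $g^n$ times the sum of $w$ over a translate of $\ell^{-1}\ZZ^n$. If $f(x)\ge0$ is non-increasing in $|x|$, then its sum over a translate of $\ell^{-1}\ZZ$ is at most $\ell\int f+f(0)$. By Gallagher's Lemma we may use this in each coordinate. The result is
\[
\sum_Ig^n\ell^{n-|I|}\int w(\mathbf0_I,\bx')\,d\bx'=\sum_Ig^{|I|}\int_{\RR^I}\phi_{q,I}(q\by)\,\phi_{r,I}(r\by)\,d\by .
\]
The empty set gives the main term, and the full set gives at most the minimum. Apply Cauchy--Schwarz to the other terms.
\end{proof}

\subsection*{One dimension, fixed shift}

In this subsection $T$ is large, $e^{-T}\le\delta\le1/2$ and $\gamma\in[0,1)$. The functions $\varphi_q:\RR\to[0,1]$ are even, non-increasing on $[0,\infty)$, and supported in $[-\delta,\delta]$. Given coprime integers $A,B$ with $|A|,|B|\le e^T$, and weights $\chi_q(a)\in\{0,1\}$ that depend on $a$ only through $\gcd(Ba+A,q)$, define functions on $\TT$ by
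\[
F_q(x)=\sum_{a\in\ZZ}\varphi_q(qx-\gamma-a),\qquad F_q^*(x)=\sum_{a\in\ZZ}\chi_q(a)\,\varphi_q(qx-\gamma-a).
\]

\begin{lemma}\label{lem:sieve}
If $r\le q$ and $\eta=u\delta$ is sufficiently large, then
\[
\int F_q^*F_r^*=\int F_q^*\int F_r^*+O\bigl(\delta^2\,T\calL(\eta)^{-c}\bigr).
\]
\end{lemma}

\begin{proof}
Let $a\bmod q$ and $b\bmod r$ be independent and uniform. Put
\[
\rho(h)=\EE\bigl[\chi_q(a)\chi_r(b)\bigm|va-ub\equiv h\bmod\ell\bigr],
\]
and let $\bar\rho=\EE\chi_q\,\EE\chi_r$ be its mean. With $w(x)=\int\varphi_q(qy)\varphi_r(r(y+x))\,dy$ we have
\[
\int F_q^*F_r^*=g\sum_{h\in\ZZ}\rho(h)\,w\Bigl(\frac{h-(u-v)\gamma}\ell\Bigr),\qquad \int F_q^*\int F_r^*=g\ell\bar\rho\int w.
\]
The function $w$ is non-increasing in $|x|$ and vanishes for $|x|>2\eta/\ell$, and $gw(0)\le2\delta^2/\eta$. Decomposing $w$ into its level sets, we see that it suffices to prove
\begin{equation}\label{eq:disc}
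\sum_{h\in J}\rho(h)=\bar\rho\,|J|+O\bigl(\eta T\calL(\eta)^{-c}\bigr)
\end{equation}
for real intervals $J\subseteq[-2u,2u]$ of length $|J|\le4\eta$. If $B=0$ then $\rho$ is constant, so assume $B\ne0$.

Put $a'=Ba+A$, $b'=Bb+A$ and $h'=Bh+(v-u)A$, so that $va'-ub'\equiv h'\pmod\ell$. Let $\pi_p$ be the joint law of the $p$-parts of $\gcd(a',q)$ and $\gcd(b',r)$, and let $\pi_p(h)$ be this law conditioned on $h$. By the Chinese Remainder Theorem, $\rho(h)$ and $\bar\rho$ are the integrals of the same $\{0,1\}$-valued function against $\bigotimes_p\pi_p(h)$ and $\bigotimes_p\pi_p$. If $p\mid B$ or $p\nmid\ell$, then $\pi_p(h)=\pi_p$, and we omit these primes from now on. For the other primes, multiplying $(a',b')$ by units shows that $\pi_p(h)$ depends only on the valuation $\nu_p(h')$. In total variation,
\begin{equation}\label{eq:tv}
\|\pi_p(h)-\pi_p\|\ll
\begin{cases}
p^{-2}+p^{-1}\one_{p\mid h'}&\text{if }p\nmid uv,\\
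p^{-1}+\one_{p\mid h'}&\text{if }p\mid uv.
\end{cases}
\end{equation}
Indeed, if $p\nmid uv$, then each of $a',b'$ is still uniform modulo $p^{\nu_p(g)}$ after conditioning. So the two laws have the same marginals, and their distance is controlled by the probabilities that $p$ divides both $a'$ and $b'$. These are $p^{-1}\one_{p\mid h'}$ and $p^{-2}$. If $p\mid u$ and $p\nmid h'$, then $p\nmid a'$ and $b'$ is uniform modulo $p^{\nu_p(r)}$, so both laws give mass $1-O(1/p)$ to $(1,1)$. The case $p\mid v$ is symmetric.

Let $z=\calL(\eta)$. First replace $\pi_p(h)$ by $\pi_p$ for all $p>z$. This does not change the mean of $\rho$. At most one $h$ has $h'=0$. The other values of $h'$ with $h\in J$, and also $uv$, have $O(T+\log\eta)$ prime factors. So by \eqref{eq:tv} the sum in \eqref{eq:disc} changes by $O(\eta(T+\log\eta)/z)$. Next, for $p\le z$, cap $\nu_p(h')$ at the least $j$ with $p^j\ge z^2$. This changes the mean by $O(1/z)$ and the sum by $O(\eta/z+z)$. Call the resulting function $\tilde\rho$.

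We finish with a form of Brun's pure sieve. The value $\tilde\rho(h)\in[0,1]$ is determined by the events ``the capped valuation at $p$ equals $j$'', for $p\le z$ and $j\ge1$. There are at most $z^2$ such events. For a set $\calI$ of them, let $\one_\calI$ indicate that all hold. M\"obius inversion gives $\tilde\rho=\sum_\calI\omega_\calI\one_\calI$ with $|\omega_\calI|\le2^{|\calI|}$. For any $k\ge1$, the function $\tilde\rho$ lies between the two functions
\[
\sum_{|\calI|\le k}\omega_\calI\one_\calI\ \pm\ 2\cdot3^k\sum_{|\calI|=k}\one_\calI .
\]
This is clear if at most $k$ events hold. Otherwise every set occurring in the first sum is contained in one occurring in the second, so the first sum is at most $3^k\sum_{|\calI|=k}\one_\calI$ in absolute value.

Each event is a residue class or a difference of two. Hence each of the two functions has sum over $J$ equal to $|J|$ times its mean, up to $O(z^{3k})$. Events at the same prime are disjoint and events at different primes are independent, so the two means differ by $O\bigl((3\sum_{p\le z}1/p)^k/k!\bigr)$. For $k=\lfloor\log\eta/(6\log z)\rfloor$ these errors are $O(\eta^{1/2})$ and $O(z^{-c})$. This proves \eqref{eq:disc}.
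\end{proof}

\begin{proposition}\label{prop:one}
Let $|S|\le e^{2T}$ and $M\ge1$, and let $V\ge\delta|S|$ be sufficiently large. With $\theta$ and $W$ as in Lemma~\ref{lem:mult}, the family $(F_q)_{q\in S}$ has a pruning with loss at most $2\delta|S|WM^{-\theta}$ and deviation $\ll\sqrt{VM}+T^CV\calL(V)^{-c}$.
\end{proposition}

\begin{proof}
Let $(B,A)$ be a shortest nonzero integer vector for the norm
\[
|(x,y)|_*=\max\{|x|,\ |y-\gamma x|/(2\delta)\}.
\]
It is primitive, and comparison with $(0,1)$ shows that $|A|,|B|\le e^T$. Put $\chi_q(a)=1$ if $\mult_q(Ba+A)\le M$, and $\chi_q(a)=0$ otherwise. The number $\mult_q(a)$ depends only on $\gcd(a,q)$ and is non-decreasing with respect to divisibility. For uniform $a$, the number $\gcd(Ba+A,q)$ has the same law as the largest divisor of $\gcd(a,q)$ coprime to $B$. So Lemma~\ref{lem:mult} and Markov's inequality give the bound for the loss.

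For the deviation it suffices to bound the sum of the positive covariances of $F_q^*$ and $F_r^*$ over $r\le q$ in $S$. By Lemma~\ref{lem:sieve}, the pairs with $u\delta>V^{1/2}$ contribute $O(TV^2\calL(V)^{-c})$. Divide the other pairs into $O(T+\log V)$ ranges $R/2<u\le R$. By Lemma~\ref{lem:basic} in dimension one,
\[
\int F_q^*F_r^*\le4\delta^2+2\delta/u.
\]
In the next two estimates we suppress factors $(T+\log V)^C$. If $R\delta\ge1$, then Lemma~\ref{lem:pairs} with $|\calE|\le R^2$ bounds the contribution of the range by
\[
\delta^2|S|^{6/5}R^{4/5}\le V^{6/5}(R\delta)^{4/5}\ll V^{8/5}.
\]

Now let $R\delta<1$. If the intervals $|qx-\gamma-a|\le\delta$ and $|rx-\gamma-b|\le\delta$ meet, then
\[
|(u-v,\ va-ub)|_*\le R.
\]
Call $(q,r)$ \emph{exact} if this vector is a multiple of $(B,A)$ for every such $a,b$. Suppose that the range contains an inexact pair. Then the ball of radius $R$, which has area $8\delta R^2$, contains two independent integer vectors. By Pick's theorem it contains $O(\delta R^2)$ integer points. So $u-v$ takes $O(\delta R^2)$ values on the inexact pairs, and $(u,v)$ takes $O(\delta R^3)$ values. By Lemma~\ref{lem:pairs}, the inexact pairs contribute
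\[
\ll\frac\delta R\,|S|^{6/5}R^{2/5}(\delta R^3)^{1/5}\le V^{6/5}.
\]

For an exact pair, the intervals can meet only if $r(Ba+A)=q(Bb+A)$, in which case $r$ is counted by $\mult_q(Ba+A)$. Since $F_r^*\le1$ almost everywhere, all exact pairs together contribute at most
\[
\sum_{q\in S}\frac{2\delta}q\sum_{a\bmod q}\chi_q(a)\mult_q(Ba+A)\le2VM.\qedhere
\]
\end{proof}

\subsection*{Higher dimensions, moving target}

\begin{proposition}\label{prop:moving}
Let $n\ge2$ and let the shifts $\bgamma_q$ be arbitrary.
\begin{enumerate}
\item[(a)] The family $\{\one_{A_q}:q\in\calQ_X,\ T_q\le X^{3/2}\}$ has a pruning with loss $0$ and deviation $\ll e^{2X/3}$.
\item[(b)] If $T_0\ge X$, then $\{\one_{A_q}:q\in\calQ_X,\ T_q>T_0\}$ has a pruning with loss $\ll e^X(T_0^{-2(n-1)/5}+e^{-X/64})$ and deviation $\ll e^{X-X/128}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:basic} with $H_q=G_q$ bounds each covariance from above by $2^n\sqrt{\mu_q\mu_r/(uv)}$. So (a) follows from \eqref{eq:G1}.

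For (b), let $\sigma_q=\exp(-T_q^{3/5})$ and
\[
H_q=\{\by\in G_q:|y_i|\le\sigma_q\text{ for at least two indices }i\}.
\]
This set is solid, and $\lambda(G_q\setminus H_q)\ll\psi(q)(\log(1/\sigma_q))^{n-1}\ll\mu_qT_0^{-2(n-1)/5}$. We sum the error terms of Lemma~\ref{lem:basic} over all pairs in the family.

If $|I|=1$, then $\phi_{q,I}\le2n\sigma_q$, so $\|\phi_{q,I}\|_2^2\ll\sigma_q\mu_q$. These terms sum to $O(e^X)$ by \eqref{eq:G1}, since $X\le T_q$ and $5/9<3/5$. If $2\le|I|<n$, then
\[
\|\phi_{q,I}\|_2^2\le\int_{[-1/2,1/2]^{n-1}}\min\Bigl\{1,\frac{2\psi(q)}{|y_1\cdots y_{n-1}|}\Bigr\}^2d\by\ll\psi(q)T_q^{n-2}\ll\frac{\mu_q}{T_q}.
\]
These terms sum to $O(e^X)$ by \eqref{eq:G2}. The last term of the lemma is at most $\sqrt{\mu_q\mu_r}\,(uv)^{-n/2}$, and for fixed $u,v$ we have $\sum_g\sqrt{\mu_{gu}\mu_{gv}}\le e^X$. For $n\ge3$ this term therefore also sums to $O(e^X)$, and $(\one_{A_q'})$ is the required pruning.

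Let $n=2$ and $r\le q$. We must deal with
\[
E_{q,r}=\min\{\mu_q/u^2,\ \mu_r/v^2\}\le\sqrt{\mu_q\mu_r}/(uv).
\]
Call the pair \emph{close} if $\max\{\sigma_q,\sigma_r\}\le u^{-10}$. If it is not close, then with $T=\max\{T_q,T_r\}$,
\[
E_{q,r}\ll\sqrt{\mu_q\mu_r/(uv)}\,\exp(-cT^{3/5}).
\]
Indeed, if $\min\{T_q,T_r\}\ge T/2$, then $u\ge\exp(cT^{3/5})$. Otherwise $E_{q,r}\le\min\{\mu_q,\mu_r\}\ll\sqrt{\mu_q\mu_r}\,e^{-T/5}$, and we take the geometric mean of the two bounds for $E_{q,r}$. By \eqref{eq:G1}, the pairs that are not close contribute $O(e^X)$. Let $D_0\asymp e^{X/2}$ be a power of $2$. The pairs with $u\le D_0$ contribute $O(X^2e^X)$.

Fix $g$ and a power of two $D>D_0$. Let $\Gamma_{g,D}$ be the set of coprime $(u,v)$ with $v\le u$ and $D/2<u\le D$ such that $(q,r)=(gu,gv)$ is a close pair in the family and $A_q'\cap A_r'\ne\emptyset$. The set $A_q'$ is the union of the cells $(\ba+\bgamma_q+H_q)/q$. If the cell with numerator $\ba$ meets $A_r'$, then
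\begin{equation}\label{eq:res}
\bgamma_{gv}\equiv\frac vu(\ba+\bgamma_{gu})+O(D^{-10})\pmod{\ZZ^2}.
\end{equation}
This determines the class of $\ba$ modulo $u$, which we denote by $\ba(u,v)$. Call a class modulo $u$ \emph{popular} if it equals $\ba(u,v)$ for at least $D^{1/2}$ values of $v$, or for some $v\le D^{31/32}$. At most $2D^{31/32}$ of the $u^2$ classes are popular. For every divisor $u>D_0$ of $q$, delete from $A_q'$ the cells in popular classes modulo $u$, and call the remaining set $A_q^*$. The deleted proportion is $\ll\sum_{u>D_0}u^{-33/32}\ll e^{-X/64}$.

Let $\Gamma'=\Gamma'_{g,D}$ consist of those $(u,v)\in\Gamma_{g,D}$ for which $\ba(u,v)$ is not popular. For the other close pairs with these values of $g$ and $D$, the sets $A_q^*$ and $A_r^*$ are disjoint. We claim that
\begin{equation}\label{eq:edges}
|\Gamma'|\ll D^{2-1/16}.
\end{equation}
Consider triples $(u,v,v')$ with $(u,v),(u,v')\in\Gamma'$. Let $b$ be the order of $(\ba(u,v)-\ba(u,v'))/u$ in $\TT^2$, so that $b\mid u$. By \eqref{eq:res},
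\[
v'\bgamma_{gv}-v\bgamma_{gv'}\equiv\frac{vv'}u\bigl(\ba(u,v)-\ba(u,v')\bigr)+O(D^{-9})\pmod{\ZZ^2}.
\]
The rational point on the right also has order $b$. Distinct points of order at most $D$ are at least $D^{-2}$ apart, so $b$ is determined by $(v,v')$. Hence there are at most $D^2\cdot D^{7/8}$ triples with $b>D^{1/8}$. If $b\le D^{1/8}$, then for given $(u,v)$ there are at most $D^{3/8}$ possibilities for $\ba(u,v')$, and each arises from fewer than $D^{1/2}$ values of $v'$. So there are at most $2D^{3-1/8}$ triples in all. By Cauchy--Schwarz there are at least $|\Gamma'|^2/D$, and \eqref{eq:edges} follows.

Since $v>D^{31/32}$ on $\Gamma'$, we get $\sum_{\Gamma'}1/(uv)\ll D^{-1/32}$. Two more applications of Cauchy--Schwarz give
\[
\sum_g\sum_{(u,v)\in\Gamma'_{g,D}}\frac{\sqrt{\mu_{gu}\mu_{gv}}}{uv}\ll D^{-1/64}\sum_{u\le D}\frac1u\sum_{g:\,gu\in\calQ_X}\mu_{gu}\ll D^{-1/64}(\log D)\,e^X,
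\]
which is summable over powers of two. Thus, for every subfamily $S'$,
\[
\sum_{q,r\in S'}\lambda(A_q^*\cap A_r^*)\le\Bigl(\sum_{q\in S'}\lambda(A_q')\Bigr)^2+O(X^2e^X)\le\Bigl(\sum_{q\in S'}\lambda(A_q^*)\Bigr)^2+O(e^{2X-X/64}).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:moving}}\label{sec:final}

\begin{lemma}\label{lem:ae}
Let $\eta_X=X^{-a}$ or $\eta_X=e^{-a\sqrt X}$, with $a>0$ fixed. Suppose that for all large $X$ the family $(\one_{A_q})_{q\in\calQ_X}$ has a pruning with loss $\ll e^X\eta_X$ and deviation $\ll e^X\eta_X^2/X$. Then for almost every $\balpha$ and all large $Q$, with $X=\lceil\log\Psi(Q)\rceil$,
\[
-O_a(\eta_X)\le\frac{N(Q,\balpha)}{\Psi(Q)}-1\le O_a(X^{11/10}\eta_X).
\]
\end{lemma}

\begin{proof}
Cut $\calQ_X$ into $O(1/\eta_X)$ consecutive runs, each with $\sum\mu_q\ll e^X\eta_X$. Consider the partial sums of $F_q^*-\int F_q^*$ over $\calQ_X$ at the ends of the runs. By Chebyshev's inequality, they are all at most $e^X\eta_X$ in absolute value outside a set of measure $O(X^{-2})$. By Markov's inequality, the sum of the nonnegative functions $\one_{A_q}-F_q^*$ over $\calQ_X$ is at most $X^{11/10}e^X\eta_X$ outside a set of measure $O(X^{-11/10})$. Almost every $\balpha$ lies in only finitely many of these exceptional sets. For such $\balpha$ and large $X$,
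\[
-O(e^X\eta_X)\le\sum_{q\in\calQ_X,\ q\le Q}(\one_{A_q}(\balpha)-\mu_q)\le O(X^{11/10}e^X\eta_X)
\]
whenever $Q$ is the end of a run. Since $N$ and $\Psi$ are non-decreasing in $Q$, the same holds for all $Q$. Now sum over the blocks.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:moving}}

Proposition~\ref{prop:moving} with $T_0=X^{3/2}$ verifies the hypothesis of Lemma~\ref{lem:ae} with $\eta_X=X^{-3(n-1)/5}$. So $\liminf N/\Psi\ge1$ almost everywhere, and $N/\Psi\to1$ almost everywhere if $n\ge3$. As $N/\Psi$ has mean $1$, Fatou's lemma shows that the lower limit equals $1$ almost everywhere. Finally, $\int|N/\Psi-1|=2\int(1-N/\Psi)_+\to0$ by dominated convergence.\qed

\subsection*{Proof of Theorem~\ref{thm:main}}

We may assume $\bgamma\in[0,1)^n$ and $0<\eps<1$. Let $T_0=\lceil\exp(3\kappa_n\sqrt X)\rceil$. Proposition~\ref{prop:moving} handles the $q\in\calQ_X$ with $T_q\le X^{3/2}$ or $T_q>T_0$, with loss $\ll e^{X-\kappa_n\sqrt X}$ and deviation $\ll e^{X-X/128}$. Divide the other $q\in\calQ_X$ into classes $S=S_T$ according to the integer $T=\lceil T_q\rceil\le T_0$. By \eqref{eq:block}, $|S|\le e^{X+T}\le e^{2T}$.

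Let $\phi_q$ be the integral of $\one_{G_q}$ over all coordinates but one. Then
\[
\one_{G_q}(\by)=\sum_{i=1}^n\phi_q(y_i)-(n-1)\mu_q+f_q(\by),
\]
where $f_q$ is the part of $\one_{G_q}$ with frequencies in $\calK$. For $q,r\in S$, Parseval's identity, Cauchy--Schwarz and Lemma~\ref{lem:fourier} give
\[
\Bigl|\int f_q(q\balpha-\bgamma)f_r(r\balpha-\bgamma)\,d\balpha\Bigr|\le\sum_{\bk\in\calK}\bigl|\widehat{\one_{G_q}}(v\bk)\,\widehat{\one_{G_r}}(u\bk)\bigr|\ll\frac{T^{2n}e^{-T}}{uv}.
\]
By \eqref{eq:G2}, the functions $f_q(q\balpha-\bgamma)$ have deviation $\ll T^Ce^{X/2}$ with nothing removed.

It remains to prune the functions $\phi_q(q\alpha_i-\gamma_i)$. Let $\delta_j=\min\{e^{j-T},1/2\}$ for $0\le j\le T$. Write $\phi_q=\int_0^1\one_{\{\phi_q>x\}}\,dx$, and let $\phi_{q,j}$ be the contribution of those $x$ for which $j$ is the least index with $\{\phi_q>x\}\subseteq[-\delta_j,\delta_j]$. Then $\phi_{q,j}(y)$ is non-increasing in $|y|$ and supported in $[-\delta_j,\delta_j]$. Also $\phi_{q,0}\le1$, and $\phi_{q,j}\le\phi_q(\delta_{j-1})$ for $j\ge1$. The formula for $\mu_q$ in dimension $n-1$ now shows that $\phi_{q,j}\le C(j+1)^ne^{-j}$. Divide $\phi_{q,j}$ by this bound and apply Proposition~\ref{prop:one} with
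\[
\delta=\delta_j,\qquad V=e^{X+j},\qquad M=e^{(1-\eps)X+j}.
\]
After summing over $i$, $j$ and $T$, the total deviation is
\[
\ll T_0^C\,e^X\bigl(e^{-\eps X/2}+e^{-c\sqrt{X\log X}}\bigr)\ll e^{X-c\sqrt{X\log X}}.
\]
With $t=\log T\ll\sqrt X$ and $\theta=(\log n)/t$, the loss in the class $S$ is
\begin{align*}
&\ll e^{-T}|S|\,W\,e^{-\theta(1-\eps)X}\sum_{j\ge0}(j+1)^ne^{-\theta j}\\
&\ll X^C\exp\Bigl(-\frac{\beta(n)}{\log n}\,t-\frac{(1-\eps)X\log n}t\Bigr)\sum_{q\in S}\mu_q
\ \le\ X^C\exp\bigl(-\kappa_n\sqrt{(1-\eps)X}\bigr)\sum_{q\in S}\mu_q .
\end{align*}
Here we used $\mu_q\asymp e^{-T}T^{n-1}$ and the inequality of arithmetic and geometric means. Summing over the classes, we find that Lemma~\ref{lem:ae} applies with $\eta_X=\exp(-(1-\eps)\kappa_n\sqrt X)$. Since $\eps$ is arbitrary, the theorem follows.\qed

\subsection*{Proof of Theorem~\ref{thm:sharp}}

Say $\gamma_1=A/B$ with $B\ge1$. In this proof the constants may depend on $B$.

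\emph{One block.} Let $w$ be a large integer and $t=w^2$. For $1\le i<w$ put
\[
\calP_i=\{p:iw<\log\log p\le(i+1)w\},\qquad k_i=\lceil e^{t-iw}\rceil,\qquad j_i=\lceil wn^{1-i/w}\rceil .
\]
Let $L$ be the product of all these primes; it is coprime to $2B$. Let $\calD$ be the set of divisors of $L$ with exactly $k_i$ prime factors in $\calP_i$ for each $i$, and let $\Lambda=\sum_{d\in\calD}1/d\ll e^t$. Define
\[
Z(\balpha)=\#\Bigl\{d\in\calD:\prod_{i=1}^n\Bigl\|\frac Ld\alpha_i-\gamma_i\Bigr\|\le\frac1{2^nd}\Bigr\},\qquad m=\EE Z.
\]
Every $d\in\calD$ has $\log d\le2we^{t+w}$, so
\begin{equation}\label{eq:mean}
m\le\Lambda\,e^{(n-1)t+o(t)}.
\end{equation}

Let $a$ be the integer nearest to $BL\alpha_1$. It is uniform modulo $BL$. If $d\in\calD$ divides $a$ and $a\equiv Ad\pmod B$, then $\|(L/d)\alpha_1-\gamma_1\|\le1/(2d)$, so $d$ is counted by $Z$. Let $\tau(a)$ be the number of $d\in\calD$ dividing $a$. By the pigeonhole principle, $Z\ge\tau(a)/B$ with probability at least $1/B$, conditionally on $a\bmod L$.

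Fix $d\in\calD$ and condition on $d\mid a$. The other primes $p\mid L$ divide $a$ independently, with probabilities $1/p$. We have $\sum_{p\in\calP_i}1/p=w+O(1)$, and the reciprocals of any $k_i+j_i$ primes in $\calP_i$ add up to $O(1)$. So the probability that, for every $i$, exactly $j_i$ further primes of $\calP_i$ divide $a$ is at least
\[
\prod_ie^{-w-O(1)}\frac{(w-O(1))^{j_i}}{j_i!}=\exp\Bigl(-t\int_0^1\beta(n^x)\,dx+o(t)\Bigr),
\]
by Stirling's formula. On this event $\tau(a)=Y:=\prod_i\binom{k_i+j_i}{j_i}$, and
\begin{equation}\label{eq:Y}
\log Y=\sum_ij_i(t-iw)+O(t\log t)\sim t^2\int_0^1xn^x\,dx=\frac{\beta(n)\,t^2}{(\log n)^2}.
\end{equation}
It follows that
\[
\EE[Z\one_{Z\ge Y/B}]\ge B^{-2}\,\EE[\tau\one_{\tau\ge Y}]\ge\Lambda\exp\Bigl(-t\int_0^1\beta(n^x)\,dx+o(t)\Bigr).
\]
A direct calculation gives $n-1+\int_0^1\beta(n^x)\,dx=2\beta(n)/\log n$. With \eqref{eq:mean} and \eqref{eq:Y} we conclude that
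\begin{equation}\label{eq:heavy}
\EE[Z\one_{Z\ge Y/B}]\ge\xi m,\qquad\text{where }\xi=\exp\bigl(-(\kappa_n+o(1))\sqrt{\log Y}\bigr).
\end{equation}

\emph{Many copies.} Let $K=\lfloor Y/(100Bm)\rfloor$. Since $m\le e^{O(t)}$, we have $Km\asymp Y$ and $\xi K\to\infty$. Let $Z_1,\dots,Z_K$ be independent copies of $Z$. By Markov's inequality, the probability that some $Z_k\ge Y/B$ is at most $1/100$. Apply Feige's Inequality to the variables $m^{-1}Z_k\one_{Z_k<Y/B}$, whose means are at most $1-\xi$ by \eqref{eq:heavy}. We find that $\sum_kZ_k\le(1-\xi/2)Km$ with probability at least $1/13-1/100$.

The doubling map on $\TT^n$ is mixing of all orders. So, as $J\to\infty$, the joint law of $Z(2^J\balpha),\dots,Z(2^{KJ}\balpha)$ tends to that of $Z_1,\dots,Z_K$. For all large $J$, the set
\[
E=\Bigl\{\balpha:\sum_{k=1}^KZ(2^{kJ}\balpha)\le(1-\xi/2)Km\Bigr\}
\]
therefore has measure at least $1/20$. The sum here counts the solutions of \eqref{eq:main} among the distinct denominators $q=2^{kJ}L/d$, with $1\le k\le K$ and $d\in\calD$, if we set $\psi(q)=2^{-n}/d$.

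\emph{Conclusion.} Carry out this construction for a rapidly increasing sequence of values of $w$, and put $\psi=0$ elsewhere. At each stage take $w$ so large that fewer than $\xi Km/8$ denominators were used before. Then take $J$ so large that the new denominators exceed the old ones. If $Q$ is the last denominator of a stage, then $\Psi(Q)\sim Km\asymp Y$, and on the corresponding set $E$,
\[
N(Q,\balpha)\le(1-\xi/4)\Psi(Q),\qquad \xi=\exp\bigl(-(\kappa_n+o(1))\sqrt{\log\Psi(Q)}\bigr).
\]
Each $E$ is periodic modulo $2^{-J}\ZZ^n$, and $J\to\infty$. So the upper limit of the sets $E$ has relative measure at least $1/20$ in every dyadic cube. By the Lebesgue density theorem it has full measure.\qed

\end{document}
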